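\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum Symmetric Pairs and DAHA--Jones Polynomials]{Quantum Symmetric Pairs and DAHA--Jones Polynomials of Strongly Invertible Knots}
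\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, Secondary 20C08, 33D52, 57K16}
\keywords{Quantum symmetric pairs, $K$-matrices, double affine Hecke algebras, strongly invertible knots}

\begin{abstract}
The DAHA--Jones polynomials of Cherednik and Danilenko refine the quantum group invariants of iterated torus knots by means of the Macdonald parameter $t$. They are defined by an algebraic recipe that depends on a cabling presentation of the knot. We show that at the Macdonald parameters of a symmetric space they extend to invariants of all strongly invertible knots. The invariants are computed from diagrams, using the $R$-matrix, the $K$-matrix and the spherical vectors of a quantum symmetric pair. The result holds for every irreducible symmetric pair with reduced restricted root system and for every color. Its proof rests on a commutativity theorem for quantum symmetric spaces and on a topological realization of the double affine Hecke algebra operators.
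\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum symmetric pair consists of a quantized enveloping algebra $U_q(\mathfrak g)$ and a coideal subalgebra $\B$ that deforms the enveloping algebra of a symmetric subalgebra $\mathfrak g^\theta$. The first aim of the theory was harmonic analysis. Following work of Noumi, Sugitani and Dijkhuizen in the classical types, Letzter proved that the zonal spherical functions are Macdonald polynomials whenever the restricted root system is reduced (\cite{L1}). A second line of development, due to Bao and Wang and to Balagovi\'c and Kolb, produced a universal $K$-matrix for $\B$ (\cite{BW}, \cite{BK}, \cite{Ko2}). Both appear in the introduction to Letzter's paper on Cartan subalgebras \cite{L2}, which records the expectation that $K$-matrices will come to serve the purposes that $R$-matrices serve for $U_q(\mathfrak g)$. One of the best known of these purposes is the construction of knot invariants (\cite{RT}). In this paper we show that the two lines meet: the knot invariants of a quantum symmetric pair extend those that have been built out of Macdonald polynomials.

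The latter were introduced for torus knots by Aganagic and Shakirov, as refined Chern--Simons theory (\cite{AS}), and by Cherednik, using the double affine Hecke algebra or DAHA (\cite{C2}). Cherednik and Danilenko extended them to iterated torus knots, and hence to all algebraic knots (\cite{CD}). These DAHA--Jones polynomials depend on a reduced root system, a dominant weight and the Macdonald parameters $\sq,t$. Their definition uses the action of $SL_2(\mathbb Z)$ once for each cabling, so it does not apply to a general knot. In type A at $t=\sq$ they are the quantum group invariants (\cite{C2}, \cite{MS}), and for uncolored torus knots in type A they are related to Khovanov--Rozansky homology (\cite{Mel}). For general root systems and $t\neq\sq$, we know of no published construction from knot diagrams.

We obtain such a construction by making use of a symmetry. A knot is \emph{strongly invertible} if it is preserved, with its orientation reversed, by a half turn about an axis. All iterated torus knots and all two-bridge knots have such a symmetry. The quotient of the knot is an arc with both ends on the axis. We place $\B$ along the axis, the $K$-matrix where the arc winds around it, and spherical vectors at the two ends.

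To compute with this construction we need to know how the braiding $c$ acts on spherical data. Let $\Gamma$ be the square root of the ribbon twist, which acts on the simple module $V(\nu)$ by $q^{(\nu,\nu+2\rho)/2}$. Throughout, $\mathfrak g,\mathfrak g^\theta$ is an irreducible symmetric pair with reduced restricted root system.

\begin{thmA}(Theorem \ref{theorem:comm})
If $\phi$ and $\phi'$ are $\B$-invariant functionals on finite-dimensional $U_q(\mathfrak g)$-modules $V$ and $V'$, then
\[
(\phi'\otimes\phi)\circ c_{V,V'}\circ(\Gamma\otimes\Gamma)=(\phi\otimes\phi')\circ\Gamma .
\]
\end{thmA}

In other words, the algebra of functions on the quantum symmetric space is commutative with respect to Drinfeld's unitarized $R$-matrix (\cite{Dr}). Our main result is the following.

\begin{thmB}(Theorems \ref{theorem:invariant} and \ref{theorem:main})
For each spherical weight $\lambda$ there is a Laurent polynomial $J_\lambda(\K)$, defined up to a monomial factor, which is an equivariant isotopy invariant of strongly invertible knots $\K$. If $\K$ is an iterated torus knot with a standard inversion, then $J_\lambda(\K)$ is its DAHA--Jones polynomial for the restricted root system and the color $\lambda$, at the parameters
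\[
t_\beta=\sq_\beta^{\,m_\beta/2},
\]
where $m_\beta$ is the multiplicity of the restricted root $\beta$.
\end{thmB}

The spherical weights are all the dominant weights of the doubled restricted root system, so every color occurs. The split pairs give $t=\sq^{1/2}$ for every reduced root system, including the exceptional ones. In type A we also obtain $t=\sq^2$, and in rank one every positive half-integral power of $\sq$. The link with the DAHA is not limited to the final polynomials. We show that arcs on the quotient of the Heegaard torus act on zonal spherical functions by Cherednik's operators (Theorem \ref{theorem:operators}). As a consequence, these operators govern the cables of every strongly invertible knot (Corollary \ref{corollary:cable}).

The graphical calculus that we use is due to Brochier (\cite{Br}), building on work of tom Dieck and H\"aring-Oldenburg, and Kolb showed that it applies to $\B$ (\cite{Ko2}). Weelinck connected quantum symmetric pairs with $\mathbb Z_2$-orbifolds (\cite{We}). Chen, Jordan and Romaidis developed a skein theory with line defects given by quantum symmetric pairs (\cite{CJR}). Given this work, the definition of $J_\lambda$ is a short step. The main new points are Theorem A and the identification with the DAHA.

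Other links between quantum groups and the DAHA were found by Kirillov, who obtained Macdonald polynomials of type A from modular matrices (\cite{Ki}), and by Jordan and Ma, who obtained representations of type $C^\vee C_n$ from pairs of type AIII (\cite{JM}). Our treatment of cables is modeled on that of Morton and Samuelson (\cite{MS}). Bar involutions were applied to spherical functions by Meereboer and Schl\"osser (\cite{MeS}). Refined amplitudes for $SU(2)$ have been defined for some non-torus knots by means of genus two surfaces (\cite{ArS}). Invariants of strongly invertible links of a different origin appear in \cite{Co}, \cite{LW} and \cite{CL}.

We do not treat generic $t$, and we do not determine how $J_\lambda(\K)$ depends on the choice of inversion or on the orientation of its axis.

The paper is organized as follows. Section \ref{section:qsp} fixes notation and states the results on quantum symmetric pairs that we use. Theorem A is proved in Section \ref{section:comm}. The invariants are constructed in Section \ref{section:inv}. In Section \ref{section:daha} we realize the DAHA operators topologically and complete the proof of Theorem B. Section \ref{section:examples} lists parameters and works out a family of examples. An appendix collects notation.

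\section{Quantum Symmetric Pairs}\label{section:qsp}

Here we set up our conventions, which follow \cite{Lu} and \cite{Ko1}. We then recall the facts about spherical functions and $K$-matrices that are needed later.

\subsection{Basic Notation}\label{section:basic}
Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, $i\in I$, and let $\rho$ be half the sum of the positive roots. Normalize the inner product so that short roots have square length $2$. For any weight $\kappa$ set
\[
C_\kappa=(\kappa,\kappa+2\rho),\qquad \kappa^*=-w_0\kappa .
\]
Fix a sufficiently divisible integer $N$, and put $k=\mathbb C(q^{1/N})$ and $\mathcal A=\mathbb C[q^{\pm1/N}]$. We write $a\doteq b$ if $a=ub$ for a unit $u$ of $\mathcal A$.

Let $U=U_q(\mathfrak g)$ be the quantized enveloping algebra over $k$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(E_i)=-K_i^{-1}E_i .
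\]
All modules are finite-dimensional, and $U$-modules are of type 1. The operator $K_\mu$ acts on vectors of weight $\kappa$ by $q^{(\mu,\kappa)}$. Let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. On any $U$-module, $\Gamma$ denotes the operator acting by $q^{C_\nu/2}$ on the isotypic component of type $V(\nu)$.

The bar involution of $U$ is $\mathbb C$-linear, inverts $q^{1/N}$ and the $K_i$, and fixes the $E_i$ and $F_i$. Let $\psi$ be the compatible antilinear involution of $V(\lambda)$ fixing $v_\lambda$. On $V(\lambda)\otimes V(\mu)$ a compatible involution is $\psi=\Theta\circ(\psi\otimes\psi)$, where $\Theta$ is the quasi $R$-matrix (\cite{Lu}, 4.1 and 27.3). Recall that $\Theta-1$ is a sum of terms that lower the weight of the first factor and raise that of the second. Let $\Pi$ act on a tensor product of vectors of weights $\kappa,\kappa'$ by $q^{(\kappa,\kappa')}$. We use the braiding $c=\mathrm{flip}\circ\Pi\circ\Theta^{-1}$. Thus
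\begin{equation}\label{braiding}
c\circ\psi=\mathrm{flip}\circ\Pi\circ(\psi\otimes\psi),\qquad c(v\otimes v_\lambda)=v_\lambda\otimes K_\lambda v .
\end{equation}
The ribbon twist is $\Gamma^2$, and closing a strand to the right gives the quantum trace $\mathrm{tr}(K_{-2\rho}\,\cdot\,)$.

\subsection{Zonal Spherical Functions}\label{section:zonal}
Let $(I_\bullet,\tau)$ be the Satake diagram of an irreducible symmetric pair $\mathfrak g,\mathfrak g^\theta$. Write $w_\bullet$, $\rho_\bullet$ and $U_\bullet$ for the longest element, the half sum of positive roots and the quantized enveloping algebra attached to $I_\bullet$. Then $\theta$ acts on weights as $-w_\bullet\tau$. Let $R$ be the set of nonzero weights $\alpha-\theta\alpha$ with $\alpha$ a root, so that $R$ is twice the restricted root system. Let $m_\beta$ be the multiplicity of $\beta\in R$. The simple roots of $R$ are $\beta_i=\alpha_i+w_\bullet\alpha_{\tau i}$, $i\notin I_\bullet$.

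\emph{We assume that $R$ is reduced.} Then for $i\notin I_\bullet$, either $\tau i=i$, or $\alpha_i$ and $\alpha_{\tau i}$ are orthogonal to each other and to all $\alpha_j$ with $j\in I_\bullet$. In both cases
\[
\gamma_i:=w_\bullet\alpha_i-\alpha_i=w_\bullet\alpha_{\tau i}-\alpha_{\tau i}.
\]
Set $n_i=-(\alpha_i,2\rho_\bullet+w_\bullet\alpha_{\tau i})$. Let $\B$ be the subalgebra of $U$ generated by $U_\bullet$, the elements $K_iK_{\tau i}^{-1}$, and
\[
B_i=F_i+q^{n_i/2}\,T_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\notin I_\bullet),
\]
where $T_w=T''_{w,1}$ is Lusztig's automorphism. It satisfies $\Delta(\B)\subseteq\B\otimes U$ (\cite{Ko1}).

We regard $k$ as a $\B$-module through the counit. An \emph{invariant vector} of $V$ is a $\B$-map $k\to V$, and an \emph{invariant functional} is a $\B$-map $V\to k$. By the coideal property, if $v$ and $\phi$ are invariant then $v\otimes\id$ and $\phi\otimes\id$ are $\B$-maps. In particular, tensor products of invariant vectors or of invariant functionals are invariant.

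\begin{lemma}\label{lemma:cyclic}
For any $U$-module $V$, the $\B$-module $V\otimes V(\mu)$ is generated by $V\otimes v_\mu$. In particular, an invariant functional on a $U$-module is determined by its values on highest weight vectors.
\end{lemma}
\begin{proof}
Put $B_i=F_i$ for $i\in I_\bullet$. For every $i\in I$ and every weight vector $v'$, the element $B_i(v\otimes v')-v\otimes F_iv'$ is a sum of tensors whose second factor has weight at least that of $v'$. The first claim follows by downward induction on weights. For the second, take $V=k$.
\end{proof}

Let $\Lambda$ be the set of dominant weights of the root system $R$. Each $\lambda\in\Lambda$ is a dominant weight of $\mathfrak g$ with $\tau\lambda=\lambda$. Let $P_\lambda$ be the Macdonald polynomial for $R$ with parameters
\begin{equation}\label{parameters}
\sq_\beta=q^{-(\beta,\beta)/2},\qquad t_\beta=\sq_\beta^{\,m_\beta/2}.
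\end{equation}
It is a Laurent polynomial in monomials $X_\kappa$. We write $P_\lambda(q^\mu)$ for its value at $X_\kappa=q^{(\kappa,\mu)}$.

\begin{theorem}[\cite{L1}, Section 1 and Theorem 8.2; see \cite{Me} for the shift by $\rho$]\label{theorem:letzter}
The spaces of invariant vectors and of invariant functionals of $V(\lambda)$ have dimension one if $\lambda\in\Lambda$, and are zero otherwise. For $\lambda\in\Lambda$ we may choose generators $\xi_\lambda$ and $\phi_\lambda$ with $\phi_\lambda(v_\lambda)=\phi_\lambda(\xi_\lambda)=1$, and then
\[
f_\lambda(\mu):=\phi_\lambda(K_\mu\xi_\lambda)=P_\lambda(q^{\mu+\rho})/P_\lambda(q^\rho).
\]
\end{theorem}

The $f_\lambda$ form a basis of a commutative algebra $\Z$, which we identify with the algebra of symmetric Laurent polynomials. An element of $\Z$ is determined by its values on $\Lambda$. Define linear operators on $\Z$ by $\Gamma f_\lambda=q^{C_\lambda/2}f_\lambda$ and $f_\lambda^*=f_{\lambda^*}$. Weyl group invariance gives
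\begin{equation}\label{minusrho}
f(-2\rho)=f(0)=f^*(0)\qquad(f\in\Z).
\end{equation}
If $v$ and $\phi$ are an invariant vector and an invariant functional of any $U$-module, then $\mu\mapsto\phi(K_\mu v)$ lies in $\Z$. Replacing $v$ by $\Gamma v$ applies $\Gamma$ to this function.

\subsection{The $K$-Matrix}\label{section:K}
The algebra $\B$ has an antilinear automorphism $b\mapsto b^\imath$ that fixes the $B_i$ and agrees with the bar involution on the other generators. The quasi $K$-matrix is a formal sum $\Upsilon=1+\sum_{\beta>0}\Upsilon_\beta$, with $\Upsilon_\beta\in U^+_\beta$, such that
\begin{equation}\label{upsilon}
b^\imath\,\Upsilon=\Upsilon\,\bar b\qquad(b\in\B).
\end{equation}
See \cite{BK}, Theorem 6.10, and \cite{BW}.

Let $\sigma$ be the diagram automorphism $-w_0\tau$, and let $\mathbb Z/2$ act on $U$ through $\sigma$. We do this even when $\sigma$ is trivial. Let $\mathcal C$ be the ribbon category of $U\rtimes\mathbb Z/2$-modules, with the braiding and twist of Section \ref{section:basic}. By \cite{Ko2}, Theorem I, there are $\B$-module automorphisms $e_{M,W}$ of $M\otimes W$, natural in the $\B$-module $M$ and in $W\in\mathcal C$, such that
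\begin{align}
e_{M\otimes V,W}&=(\id\otimes c_{W,V})(e_{M,W}\otimes\id)(\id\otimes c_{V,W}),\label{e1}\\
e_{M,V\otimes W}&=e_{M\otimes V,W}\,(e_{M,V}\otimes\id).\label{e2}
\end{align}
These relations are preserved when the braiding is reversed and $e$ is inverted, so they hold for either convention for $c$.

We abbreviate $e_{k,W}$ to $e$. Up to inversion, it is the product of the generator of $\mathbb Z/2$ and the $K$-matrix of \cite{BK}. The latter is a product of $\Upsilon$, braid group operators and an operator acting on weight spaces by units of $\mathcal A$. Since $\Upsilon$ is integral (\cite{BW}, Theorem 5.3), the maps $e^{\pm1}$ preserve the $\mathcal A$-lattices that are stable under Lusztig's integral form and $\mathbb Z/2$. The braiding, the twist and the duality maps preserve such lattices as well.

For $\nu\in\Lambda$ let
\[
W_\nu=V(\nu)\oplus V(\nu)^\sigma\in\mathcal C
\]
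be the module induced from $V(\nu)$. Since $\sigma\nu=\nu^*$, the second summand is isomorphic to $V(\nu^*)$, and $W_\nu\cong W_{\nu^*}\cong W_\nu^*$. The map $e$ exchanges the two summands. We regard $\xi_\nu$ as an element of $W_\nu$ and extend $\phi_\nu$ by zero on the second summand. Then
\begin{equation}\label{esquared}
e^2\xi_\nu\doteq\xi_\nu,\qquad\phi_\nu e^2\doteq\phi_\nu .
\end{equation}
Indeed, $\xi_\nu$ and $\phi_\nu$ are eigenvectors of $e^{\pm2}$ by Theorem \ref{theorem:letzter}. The eigenvalues lie in $k$ and are integral over $\mathcal A$, so they lie in $\mathcal A$.

\section{A Commutativity Theorem}\label{section:comm}

We prove Theorem A by comparing two ways in which bar involutions act on invariant functionals. The first is explicit on weight spaces, and the second comes from $\Upsilon$.

\subsection{Bar Involutions and Invariant Functionals}

\begin{lemma}\label{lemma:gauss}
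If $\lambda\in\Lambda$ and $v\in V(\lambda)$ has weight $\kappa$, then
\[
\phi_\lambda(\psi v)=q^{(C_\kappa-C_\lambda)/2}\,\overline{\phi_\lambda(v)}.
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi_\lambda$. This functional vanishes on the weight $\kappa$ unless
\begin{equation}\label{support}
(\kappa,\alpha_j)=0\quad(j\in I_\bullet)\qquad\text{and}\qquad(\kappa,\alpha_i)=(\kappa,\alpha_{\tau i})\quad(i\notin I_\bullet).
\end{equation}
Each $\beta_i$ satisfies (\ref{support}). Also $\phi(F_jv)=0$ for $j\in I_\bullet$. We derive a formula for $\phi(F_iv)$ when $i\notin I_\bullet$.

By \cite{Ko1}, Lemma 3.5, $T_{w_\bullet}(E_{\tau i})$ is a highest weight vector of the simple module $(\mathrm{ad}\,U_\bullet)E_{\tau i}$, and $E_{\tau i}$ is a lowest weight vector. By \cite{Lu}, 5.2.2, the operator $T_{w_\bullet}$ acts on a $U_\bullet$-lowest weight vector of this weight as a product $Z$ of divided powers of the $E_j$, $j\in I_\bullet$. The weight of $Z$ is $\gamma_i$. Hence $T_{w_\bullet}(E_{\tau i})$ is a multiple of $(\mathrm{ad}\,Z)E_{\tau i}$. Both elements act as $ZE_{\tau i}$ on any $U_\bullet$-fixed vector, so they are equal. Since $\phi$ is $U_\bullet$-invariant and $\phi\circ B_i=0$, we obtain
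\[
\phi(F_iv)=-q^{n_i/2}\,\phi\big(E_{\tau i}\,S(Z)\,K_i^{-1}v\big).
\]

Let $v$ have weight $\kappa+\alpha_i$, where $\kappa$ satisfies (\ref{support}). On a vector of weight $\eta$, the element $S(E_j)$ acts as $-q^{-(C_{\eta+\alpha_j}-C_\eta)/2}E_j$. So $S(Z)v=\pm q^{-d}Z'v$, where $Z'$ is the product $Z$ taken in the reverse order and
\[
d=\tfrac12\big(C_{\kappa+\alpha_i+\gamma_i}-C_{\kappa+\alpha_i}\big)=(\rho,\gamma_i).
\]
The last equality holds because $(\kappa,\gamma_i)=0$ and $\alpha_i+\gamma_i$ has the same length as $\alpha_i$.

Now $(\rho,\gamma_i)=(\rho_\bullet,\gamma_i)=-(2\rho_\bullet,\alpha_i)$, and so $n_i=(\rho,\gamma_i)-(\alpha_i,\beta_i)+(\alpha_i,\alpha_i)$. Therefore $\phi(F_iv)=\pm q^{p}\,\phi(E_{\tau i}Z'v)$ with
\[
p=\tfrac12n_i-(\alpha_i,\kappa+\alpha_i)-d
=-(\kappa,\alpha_i)-\tfrac12(\alpha_i,\beta_i)-\tfrac12(\alpha_i,\alpha_i)-\tfrac12(\rho,\gamma_i).
\]
We have $(\kappa,\beta_i)=2(\kappa,\alpha_i)$, $(\beta_i,\beta_i)=2(\alpha_i,\beta_i)$ and $(\rho,\beta_i)=(\alpha_i,\alpha_i)+(\rho,\gamma_i)$. It follows that $p=(C_\kappa-C_{\kappa+\beta_i})/4$.

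Let $\chi$ be the functional that equals $q^{(C_\lambda-C_\kappa)/4}\phi$ on the weight space of weight $\kappa$. We have shown that
\[
\chi(v_\lambda)=1,\qquad\chi(F_jv)=0\quad(j\in I_\bullet),\qquad\chi(F_iv)=\pm\chi(E_{\tau i}Z'v)\quad(i\notin I_\bullet),
\]
with a sign depending only on $i$. If $\kappa$ fails (\ref{support}), the last equation holds because both sides vanish. These equations determine $\chi$ by downward induction on weights, and they involve only bar-invariant elements of $U$. Hence $\chi(\psi v)=\overline{\chi(v)}$, which is the assertion.
\end{proof}

\begin{lemma}\label{lemma:ibar}
Let $\lambda,\mu\in\Lambda$ and let $s$ be a highest weight vector of $V(\lambda)\otimes V(\mu)$. Then $(\phi_\lambda\otimes\phi_\mu)(\psi s)=\overline{(\phi_\lambda\otimes\phi_\mu)(s)}$.
\end{lemma}
\begin{proof}
For an invariant functional $\phi$ on $V(\lambda)$ or on $V(\lambda)\otimes V(\mu)$, set $\phi^\imath(v)=\overline{\phi(\Upsilon\psi v)}$. By (\ref{upsilon}) this is again an invariant functional. Since $\Upsilon\psi$ fixes $v_\lambda$, we have $\phi_\lambda^\imath=\phi_\lambda$.

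The vector $v_\mu$ is killed by every $E_i$, so $\Upsilon\psi(v\otimes v_\mu)=(\Upsilon\psi v)\otimes v_\mu$. Thus $(\phi_\lambda\otimes\phi_\mu)^\imath$ and $\phi_\lambda\otimes\phi_\mu$ agree on $V(\lambda)\otimes v_\mu$. By Lemma \ref{lemma:cyclic} they are equal. Finally, $\psi s$ is a highest weight vector, so $\Upsilon\psi s=\psi s$.
\end{proof}

\subsection{The Braiding on Invariant Functionals}

\begin{theorem}\label{theorem:comm}
If $\phi$ and $\phi'$ are invariant functionals on $U$-modules $V$ and $V'$, then
\[
(\phi'\otimes\phi)\circ c_{V,V'}\circ(\Gamma\otimes\Gamma)=(\phi\otimes\phi')\circ\Gamma .
\]
\end{theorem}
\begin{proof}
By naturality we may take $\phi=\phi_\lambda$ and $\phi'=\phi_\mu$. Both sides are invariant functionals. By Lemma \ref{lemma:cyclic} it suffices to compare them on $\psi s$, where $s$ is a highest weight vector of some weight $\nu$.

Write $s=\sum v\otimes v'$, with $v$ and $v'$ of weights $\kappa$ and $\kappa'$. Then $C_\kappa+C_{\kappa'}+2(\kappa,\kappa')=C_\nu$. Using (\ref{braiding}), Lemma \ref{lemma:gauss} and Lemma \ref{lemma:ibar} in turn, we get
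\begin{align*}
(\phi_\mu\otimes\phi_\lambda)(c\,\psi s)&=\sum q^{(\kappa,\kappa')}\phi_\lambda(\psi v)\,\phi_\mu(\psi v')\\
&=q^{(C_\nu-C_\lambda-C_\mu)/2}\,\overline{(\phi_\lambda\otimes\phi_\mu)(s)}
=q^{(C_\nu-C_\lambda-C_\mu)/2}\,(\phi_\lambda\otimes\phi_\mu)(\psi s).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{corollary:hopf}
For $\lambda,\mu\in\Lambda$ and any weight $\eta$,
\begin{align}
(\phi_\lambda\otimes\phi_\mu)\big(K_\eta\,c(\xi_\mu\otimes\xi_\lambda)\big)&=q^{-(C_\lambda+C_\mu)/2}\,\big(\Gamma(f_\lambda f_\mu)\big)(\eta),\label{cross}\\
(\phi_\lambda\otimes\phi_\mu)\big(c(\xi_\mu\otimes\xi_\lambda)\big)&=f_\mu(\lambda)=f_\lambda(\mu).\label{hopf}
\end{align}
\end{corollary}
\begin{proof}
For (\ref{cross}), apply Theorem \ref{theorem:comm} to $K_\eta(\xi_\mu\otimes\xi_\lambda)$.

The functional $v\mapsto(\phi_\lambda\otimes\phi_\mu)(c(\xi_\mu\otimes v))$ on $V(\lambda)$ is invariant. By (\ref{braiding}) its value at $v_\lambda$ is $f_\mu(\lambda)$, so it equals $f_\mu(\lambda)\phi_\lambda$. Evaluating at $\xi_\lambda$ gives the first equality in (\ref{hopf}). The second follows because the right side of (\ref{cross}) is symmetric in $\lambda$ and $\mu$.
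\end{proof}

\begin{remark}
At $\eta=0$ the corollary recovers, for the parameters (\ref{parameters}), Macdonald's duality and a form of Cherednik's Gaussian identity (\cite{C1}). What we need below is the interpretation of both in terms of the braiding.
\end{remark}

\section{Invariants of Strongly Invertible Knots}\label{section:inv}

We describe the quotient of the sphere by a half turn, evaluate ribbon graphs that end on its axis, and define $J_\lambda$.

\subsection{The Quotient Sphere}\label{section:quotient}
Orient $S^3\subset\mathbb C^2$ as the boundary of the unit ball. Write its points as $(z,w)=x+iy$ with $x,y\in\mathbb R^2$. Let $\iota$ be complex conjugation. Its fixed circle $A=\{y=0\}$ is the \emph{axis}, and we fix an orientation of it.

A \emph{strongly invertible knot} is a smooth $\iota$-invariant knot that meets $A$ in two points. Every knot with a strong inversion can be put in this form, since an orientation preserving involution of $S^3$ with fixed points is conjugate to $\iota$ (\cite{Wa}). Two such knots are \emph{equivariantly isotopic} if they are isotopic through strongly invertible knots.

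Set $\mathbb S=S^3/\iota$. A strongly invertible knot projects to an arc in $\mathbb S$ with both ends on $A$. Let $\mathbb D$ be the disc $|x|\le1$. The coordinates $x$ and $\vartheta=\arg y$ identify $\mathbb S\setminus A$ with $\mathbb D^\circ\times\mathbb R/\pi\mathbb Z$. The closure of a level set of $\vartheta$ is a \emph{page}. It is a copy of $\mathbb D$ with boundary $A$, and we orient all pages compatibly.

The page $\vartheta=-\pi/4$ is the \emph{cut page}. Its complement lifts to two sheets in $S^3$. The \emph{first sheet} is the one where $-\pi/4<\arg y<3\pi/4$.

\subsection{Evaluating Graphs}\label{section:graphs}
By a \emph{graph} we mean a $\mathcal C$-colored ribbon graph in $\mathbb S$ that meets $A$ only in finitely many \emph{ends} of its ribbons. Near an end, the ribbon is required to lie in a page other than the cut page and to agree with it in orientation. An end at which a ribbon of color $W$ leaves $A$ is labeled by an invariant vector of $W$. An end at which it arrives is labeled by an invariant functional. In an isotopy of graphs, ends may slide along $A$ and turn about $A$, but may not pass through the cut page.

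Choose a base point $\infty\in A$. Identify $\mathbb D\setminus\{\infty\}$ with the right half plane so that $A$ is directed upward. Project a graph $G$ to this half plane, with the blackboard framing, and mark the points at which a strand passes through the cut page. Cut the diagram into horizontal slices and assign a $\B$-map to each, reading from bottom to top.
\begin{itemize}
\item Crossings, cups, caps and coupons are treated as in \cite{RT}, with $c$ at a positive crossing.
\item An end labeled by $v$ or $\phi$ gives $v\otimes\id$ or $\phi\otimes\id$.
\item A marked point on a strand of color $W$ gives $e_{M,W}^{\pm1}\otimes\id$, where $M$ is the product of the colors to its left. The sign records the direction of passage, and is chosen so that (\ref{e1}) expresses the sliding of a marked point through a crossing.
\end{itemize}
The composite is a scalar $\ev G\in k$.

\begin{proposition}\label{proposition:graphs}
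The scalar $\ev G$ is independent of the base point and invariant under isotopy. Parallel strands may be merged into one strand colored by the tensor product. An end may be turned through the cut page if its label is composed with $e^{\pm1}$.
\end{proposition}
\begin{proof}
With $\infty$ fixed, this is the calculus of \cite{Br}, Theorem 5.3, and \cite{Ko2}, Section 2.1, with the ends regarded as coupons on the pole. Besides the moves of \cite{RT}, there are the following.
\begin{itemize}
\item Two opposite marked points may cancel.
\item A marked point may slide through a crossing. This is (\ref{e1}).
\item A marked point may change height relative to anything on its left, including an end. This is naturality in $M$.
\item A cup, cap or coupon may pass through the cut page. This is naturality in $W$ together with (\ref{e2}).
\end{itemize}
Relation (\ref{e2}) also gives the rule for parallel strands. Turning an end through the cut page creates or removes a marked point next to it, which gives the last assertion.

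It remains to slide an end through $\infty$. Passing to the dual color if necessary, we may assume that this end is outgoing with label $v\in W$. We may also assume that it lies below the rest of the diagram. The rest evaluates to an invariant functional $\phi$ on $W$, and $\ev G=\phi(v)$. After the slide, the end is at the top and its strand runs down the right side of the diagram. The new value is the quantum trace of $v\circ\phi$, namely $\phi(K_{-2\rho}v)$. The two values agree by (\ref{minusrho}).
\end{proof}

\subsection{Colored Arcs}\label{section:arcs}
A \emph{ribbon arc} is a directed ribbon with both ends on $A$, satisfying the conditions of Section \ref{section:graphs}. It is \emph{even} if it passes through the cut page an even number of times. Equivalently, its lift that starts in the first sheet also ends there. After an isotopy, any arc with ends on $A$ is the core of an even ribbon arc, because turning one end once about $A$ changes the parity.

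For an even ribbon arc $\fa$ and $\nu\in\Lambda$, let $\fa^\nu$ be the graph with color $W_\nu$ and labels $\xi_\nu,\phi_\nu$. For $f=\sum a_\nu f_\nu\in\Z$ put $\fa^f=\sum a_\nu\fa^\nu$, and extend $\ev{\ }$ linearly. Along a strand colored by $W_\nu$, the two summands are exchanged at marked points and preserved everywhere else.

A \emph{flat chord} is a ribbon arc that lies in one page other than the cut page and has a straight core. A flat chord $\fa$ may be evaluated using $V(\nu)$ alone, and $\ev{\fa^\nu}=\phi_\nu(\xi_\nu)=1$.

\begin{lemma}\label{lemma:moves}
Let $\fa$ and $\mathfrak b$ be even ribbon arcs whose cores are isotopic as undirected arcs with ends on $A$. Then there are units $u_\nu\in\mathcal A$ such that
\[
\ev{\mathfrak b^\nu\cup G}=u_\nu\,\ev{\fa^{\nu'}\cup G}
\]
for every graph $G$ disjoint from the isotopy. Here either $\nu'=\nu$ for all $\nu$, or $\nu'=\nu^*$ for all $\nu$.
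\end{lemma}
\begin{proof}
Carry the ribbon along the isotopy. By Proposition \ref{proposition:graphs} the labels become $e^a\xi_\nu$ and $\phi_\nu e^b$. The sum $a+b$ is even because both arcs are even. By (\ref{esquared}), the labels are unit multiples of $\xi_\nu,\phi_\nu$ if $a$ is even. If $a$ is odd they are unit multiples of $e\xi_\nu,\phi_\nu e^{-1}$. This pair lies in the second summand and has pairing $1$, so under $W_\nu\cong W_{\nu^*}$ it gives the labeling by $\nu^*$.

Two ribbons with the same core and the same ends differ by full twists, each of which contributes $q^{\pm C_\nu}$. Finally, reversing the direction replaces $W_\nu$ by $W_\nu^*\cong W_{\nu^*}$, and the labels by invariant labels in the summand $V(\nu)^*$. Their pairing is the value of a flat chord, which is $1$.
\end{proof}

\begin{theorem}\label{theorem:invariant}
Let $\lambda\in\Lambda$, let $\K$ be a strongly invertible knot, and let $\fa$ be an even ribbon arc whose core is isotopic to $\K/\iota$. Then $J_\lambda(\K):=\ev{\fa^\lambda}$ lies in $\mathcal A$. Up to a unit of $\mathcal A$, it depends only on the equivariant isotopy class of $\K$. Moreover $J_\lambda(\K)\doteq J_{\lambda^*}(\K)$.
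\end{theorem}
\begin{proof}
The isotopy $\vartheta\mapsto\vartheta+h$, $0\le h\le\pi$, returns $\fa$ to itself and takes each end once through the cut page. The proof of Lemma \ref{lemma:moves} then gives $\ev{\fa^\lambda}\doteq\ev{\fa^{\lambda^*}}$. Invariance follows from this and Lemma \ref{lemma:moves}.

Now place the base point so that the outgoing end is the lower one, and slide the ends to the bottom and top of the diagram. Then $\ev{\fa^\lambda}=\phi_\lambda(T\xi_\lambda)$, where $T$ is a $\B$-endomorphism of $W_\lambda$ composed of the maps $c^{\pm1}$, $e^{\pm1}$ and duality maps. Thus $T$ preserves an $\mathcal A$-lattice. Since $\fa$ is even, $T$ preserves $V(\lambda)$, and so $T\xi_\lambda=\ev{\fa^\lambda}\xi_\lambda$. This eigenvalue is integral over $\mathcal A$, and hence lies in $\mathcal A$.
\end{proof}

\section{The Action of the Double Affine Hecke Algebra}\label{section:daha}

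After recalling the DAHA--Jones polynomials, we attach an element of $\Z$ to every graph in the quotient of a solid torus. Arcs on the quotient of a Heegaard torus then act on $\Z$, and we identify these operators.

\subsection{DAHA--Jones Polynomials}\label{section:JD}
Consider the DAHA of the twisted affine root system of $R$, with the parameters (\ref{parameters}). We follow \cite{C1}, Sections 3.2 and 3.3, and \cite{CD}, Section 1. The automorphisms $\tau_+$ and $\tau_-$ lift the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

Given coprime integers $r,s$, choose a word in $\tau_\pm^{\pm1}$ whose matrix has first column $(r,s)$. Apply it to a symmetric polynomial $f(X)\in\Z$. The result commutes with the finite Hecke algebra, and so it acts on the subspace $\Z$ of the polynomial representation. This operator does not depend on the word, and we denote it by $\W_{r,s}[f]$. Thus $\W_{1,0}[f]$ is multiplication by $f$. We use three standard properties:
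\begin{gather}
\W_{-r,-s}[f]=\W_{r,s}[f^*],\qquad\big(\W_{r,s}[f]\,g\big)^*=\W_{r,s}[f^*]\,g^*,\label{D1}\\
\W_{r,s+r}[f]=\Gamma\,\W_{r,s}[f]\,\Gamma^{-1},\label{D2}\\
\big(\W_{r,s}[f]\,f_\nu\big)(\mu)=\big(\W_{s,r}[f]\,f_\mu\big)(\nu)\qquad(\mu,\nu\in\Lambda).\label{D3}
\end{gather}
The relations (\ref{D1}) describe the action of $(\tau_+\tau_-^{-1}\tau_+)^2$ and of the diagram automorphism $-w_0$. Relation (\ref{D2}) says that $\tau_-$ acts on the polynomial representation by the Gaussian with eigenvalue $q^{C_\lambda/2}$ on $P_\lambda$. Relation (\ref{D3}) comes from the duality anti-involution composed with $-w_0$. This map exchanges $\tau_+$ with $\tau_-$ and $f(X)$ with $f(Y)$, and it is the adjoint for the pairing $(f_\nu,f_\mu)\mapsto f_\nu(\mu)$.

Let $\mathbf n=((r_1,s_1),\dots,(r_\ell,s_\ell))$ be a sequence of coprime pairs, and let $\mathbf n'$ be the sequence with the first pair removed. Define elements of $\Z$ by
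\[
E_\lambda(\emptyset)=f_\lambda,\qquad E_\lambda(\mathbf n)=\W_{r_1,s_1}\big[E_\lambda(\mathbf n')\big]\,1 .
\]
By (\ref{D1}), $E_\lambda(\mathbf n)^*=E_{\lambda^*}(\mathbf n)$. The \emph{DAHA--Jones polynomial} of \cite{CD}, Section 2, at the parameters (\ref{parameters}), is the value
\[
JD_{\mathbf n}(\lambda)=E_\lambda(\mathbf n)(0).
\]

\subsection{Satellites}\label{section:sat}
Let $\mathbb T$ and $\mathbb T'$ be the solid tori $|w|\le9/10$ and $|z|\le9/10$. Set $H=\mathbb T/\iota$ and $H'=\mathbb T'/\iota$. Each is a ball that meets $A$ in two intervals. Their cores are the flat chords
\[
\fc:\ a\mapsto(e^{ia},0),\qquad\fc':\ a\mapsto(0,e^{ia})\qquad(0\le a\le\pi),
\]
which lie in the pages $\vartheta=0$ and $\vartheta=\pi/2$.

We need the sign of a crossing between two flat chords that cross once. Orient their preimages by means of the lifts to the first sheet. Doubling the diagram along $A$ gives a diagram of the preimages with two crossings, both of the original sign. So this sign is the linking number of the preimages. In particular $\fc$ and $\fc'$ cross positively, and (\ref{hopf}) gives
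\begin{equation}\label{hopf2}
\ev{\fc^f\cup\fc'^{\,\mu}}=f(\mu),\qquad\ev{\fc^\nu\cup\fc'^{\,f}}=f(\nu)\qquad(f\in\Z).
\end{equation}

Choose an odd nondecreasing smooth function $h$ that vanishes near $0$ and satisfies $h(a+\pi)=h(a)+1$. Define diffeomorphisms of $\mathbb T$ and $\mathbb T'$ by
\[
D(z,w)=\big(z,e^{2\pi ih(\arg z)}w\big),\qquad D'(z,w)=\big(e^{2\pi ih(\arg w)}z,w\big).
\]
They commute with $\iota$ and are the identity near $A$. Hence they act on graphs in $H$ and $H'$ and preserve evenness. On $H$ and $H'$ they are positive full twists along a disc transverse to the core. Deforming $h$ linearly to $a/\pi$ is an equivariant isotopy from $D$ to the map $(z,w)\mapsto(z,(z/|z|)^2w)$, and similarly for $D'$.

\begin{definition}
An orientation preserving embedding $j:H\to\mathbb S$ is \emph{admissible} if $j^{-1}(A)=H\cap A$, the ribbon arc $j(\fc)$ is even, and near $H\cap A$ the map $j$ preserves each page and the orientation of $A$.
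\end{definition}

Every even ribbon arc has the form $j(\fc)$, once its ends have been turned into the page $\vartheta=0$. An admissible embedding has a lift that preserves the two sheets near $A$, so it takes even arcs to even arcs.

\begin{lemma}\label{lemma:fusion}
For each graph $Q$ in $H$ there is an element $Z(Q)\in\Z$ such that
\[
\ev{j(Q)\cup G}=\ev{j(\fc)^{Z(Q)}\cup G}
\]
for all admissible $j$ and all graphs $G$ disjoint from $j(H)$. It satisfies
\[
Z(Q)(\mu)=\ev{Q\cup\fc'^{\,\mu}}\quad(\mu\in\Lambda),\qquad Z(DQ)=\Gamma^2Z(Q).
\]
\end{lemma}
\begin{proof}
Make $Q$ transverse to a disc that separates the two intervals of $H\cap A$. Shrink the two halves of $Q$ into small balls around the ends of $\fc$, in which $j$ preserves the pages. Between the balls, $Q$ then consists of strands parallel to the ribbon $\fc$. Let $W\in\mathcal C$ be the product of their colors.

The parts of $Q$ in the two balls evaluate to an invariant vector $v$ and an invariant functional $\phi$ of $W$. Their images under $j$ have the same values. By Proposition \ref{proposition:graphs}, we may therefore replace $j(Q)$ by the ribbon $j(\fc)$ with color $W$ and labels $v,\phi$.

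Write $v=\sum_a\Phi_a\xi_{\nu_a}$ with $U$-maps $\Phi_a:V(\nu_a)\to W$. Each $\Phi_a$ extends to a morphism $W_{\nu_a}\to W$ in $\mathcal C$. Slide this coupon along $j(\fc)$ to the other end, where the label becomes $\phi\circ\Phi_a$. Since $j(\fc)$ is even, only the restriction of this label to $V(\nu_a)$ contributes. That restriction is $b_a\phi_{\nu_a}$ for some scalar $b_a$. So the first assertion holds with $Z(Q)=\sum_ab_af_{\nu_a}$, that is, with
\begin{equation}\label{Zformula}
Z(Q)(\mu)=\phi(K_\mu v).
\end{equation}

Taking $j=\id$ and $G=\fc'^{\,\mu}$, we get the formula for $Z(Q)(\mu)$ from (\ref{hopf2}). In particular, $Z(Q)$ does not depend on the choices made. The map $D$ inserts a positive full twist into the parallel strands, which replaces $v$ by $\Gamma^2v$.
\end{proof}

The lemma and its proof apply equally to $H'$, $\fc'$ and $D'$. We write $Z'(Q)$ for the resulting element.

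\subsection{Arcs on the Pillowcase}\label{section:pillow}
The torus $|w|=1/2$ lies in $\mathbb T\cap\mathbb T'$ and meets $A$ in four points. Its quotient is a sphere with four distinguished points, the \emph{pillowcase}. For each slope $\pm(r,s)$ the torus contains two invariant straight lines through these points, namely the curves among
\[
a\mapsto\Big(\pm\tfrac{\sqrt3}2e^{ira},\ \pm\tfrac12e^{isa}\Big).
\]
We call them the \emph{lines of slope $(r,s)$}. The framing of such a curve given by the torus is its \emph{surface framing}. The preimage of a ribbon arc is an annulus, so a ribbon arc also determines a framing of the preimage of its core.

For a graph $L$ in $H\cap H'$ define operators on $\Z$ by
\[
O_Lf=Z(\fc^f\cup L),\qquad O'_Lf=Z'(L\cup\fc'^{\,f}).
\]
The numbers $(O_Lf_\nu)(\mu)$ and $(O'_Lf_\mu)(\nu)$ both equal $\ev{\fc^\nu\cup L\cup\fc'^{\,\mu}}$. Comparing with (\ref{D3}), we find that
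\begin{equation}\label{swap}
O_L=\W_{r,s}[f]\quad\Longleftrightarrow\quad O'_L=\W_{s,r}[f].
\end{equation}
The map $D$ adds a full twist to $\fc$, so it replaces $\fc^f$ by $\fc^{\Gamma^2f}$. By Lemma \ref{lemma:fusion}, $O_{DL}\Gamma^2=\Gamma^2O_L$. The same argument applies to $D'$, and so
\begin{equation}\label{twists}
O_{DL}=\Gamma^2O_L\Gamma^{-2},\qquad O'_{D'L}=\Gamma^2O'_L\Gamma^{-2}.
\end{equation}

\begin{theorem}\label{theorem:operators}
Consider a line of slope $(r,s)$. There are an even ribbon arc $L$ in $H\cap H'$, an integer $\varepsilon$ and a sign such that
\begin{itemize}
\item[(i)] the preimage of the core of $L$ lies in the torus and is equivariantly isotopic there to the given line,
\item[(ii)] the framing determined by $L$ is the surface framing plus $\varepsilon$,
\item[(iii)] $O_{L^g}=\W_{\pm(r,s)}[\Gamma^\varepsilon g]$ for all $g\in\Z$.
\end{itemize}
\end{theorem}
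\begin{proof}
We first treat three slopes, for which both lines project to the cores of flat chords. We take $L$ to be the flat chord, with $0\le a\le\pi$ as parameter. A flat chord determines the framing $0$, since a parallel chord in the same page does not cross it. We may assume that $g=f_\lambda$.

\medskip\noindent
{\bf Case 1:} $(r,s)=(1,0)$. The arcs $(\frac{\sqrt3}2e^{ia},\pm\frac12)$ lie in the page $\vartheta=0$ and are parallel to $\fc$. The surface framing is $0$, so $\varepsilon=0$. For $Q=\fc^\nu\cup L^\lambda$, the labels in (\ref{Zformula}) are $\xi_\lambda\otimes\xi_\nu$ and $\phi_\lambda\otimes\phi_\nu$, or these products in the other order. Hence $O_{L^\lambda}f_\nu=f_\lambda f_\nu$, as required.

\medskip\noindent
{\bf Case 2:} $(r,s)=(0,1)$. The arcs $(\pm\frac{\sqrt3}2,\frac12e^{ia})$ are parallel to $\fc'$, and again $\varepsilon=0$. The argument of Case 1 gives $O'_{L^\lambda}=\W_{1,0}[f_\lambda]$. Now apply (\ref{swap}).

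\medskip\noindent
{\bf Case 3:} $(r,s)=(1,1)$. The arcs $(\frac{\sqrt3}2e^{ia},\pm\frac12e^{ia})$ are diameters of the pages $\vartheta=\pm\pi/6$, and the parametrized lifts lie in the first sheet. The surface framing is $1$, so $\varepsilon=-1$. Each arc crosses $\fc$ once. The crossing is positive, since two fibers of the Hopf fibration have linking number $1$. By (\ref{Zformula}) and (\ref{cross}),
\[
O_{L^\lambda}f_\nu=q^{-(C_\lambda+C_\nu)/2}\,\Gamma(f_\lambda f_\nu)=\Gamma\,\W_{1,0}[\Gamma^{-1}f_\lambda]\,\Gamma^{-1}f_\nu .
\]
By (\ref{D2}), this says that $O_{L^\lambda}=\W_{1,1}[\Gamma^{-1}f_\lambda]$.

\medskip
The maps $D$ and $D'$ preserve the torus, its four distinguished points and surface framings. They change the slope $(r,s)$ to $(r,s+2r)$ and $(r+2s,s)$ respectively. Suppose that $O_L=\W_{r,s}[f]$. By (\ref{D2}), (\ref{swap}) and (\ref{twists}),
\[
O_{D^{\pm1}L}=\W_{r,s\pm2r}[f],\qquad O_{D'^{\pm1}L}=\W_{r\pm2s,s}[f].
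\]
So the set of lines for which the theorem holds is stable under these four operations. By the Euclidean algorithm they reduce any coprime pair to $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Both lines of each of these slopes were treated above.
\end{proof}

\subsection{Iterated Torus Knots}\label{section:iterated}
We define the invariant knots of \emph{type $\mathbf n$} in $\mathbb T$, up to equivariant isotopy, by induction on $\ell$. The core has type $\emptyset$. Now choose a line of slope $(r_1,s_1)$. Let $\tilde\jmath$ be any orientation preserving equivariant embedding of $\mathbb T$ onto a thin tubular neighborhood of this line that takes the product framing of the core to the surface framing. The image under $\tilde\jmath$ of a knot of type $\mathbf n'$ has type $\mathbf n$.

As a knot in $S^3$, a knot of type $\mathbf n$ is the iterated torus knot with Newton pairs $\mathbf n$ in the sense of \cite{CD}, Section 2.1. We call the inversions obtained in this way \emph{standard}.

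\begin{proposition}\label{proposition:pattern}
Let $Q$ be an even ribbon arc in $H$ whose core lifts to a knot of type $\mathbf n$. Then $Z(Q^\lambda)\doteq E_{\lambda'}(\mathbf n)$, where either $\lambda'=\lambda$ for all $\lambda$, or $\lambda'=\lambda^*$ for all $\lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:moves}, applied with $G=\fc'^{\,\mu}$, the assertion depends only on the isotopy class of the core of $Q$ in $H$. We are therefore free to choose the ribbon. For $\mathbf n=\emptyset$ we take $Q=\fc$, and $Z(\fc^\lambda)=f_\lambda$.

Let $\ell\geq1$, and write the knot as $\tilde\jmath(\K')$ with $\K'$ of type $\mathbf n'$. Apply Theorem \ref{theorem:operators} to the line of slope $(r_1,s_1)$ to obtain $L$ and $\varepsilon$. After turning the ends of $L$ into the page $\vartheta=0$, choose an admissible embedding $j$ onto a thin neighborhood of $L$ with $j(\fc)=L$.

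The lift of $j$ takes the product framing to the surface framing plus $\varepsilon$. By uniqueness of equivariant tubular neighborhoods, $\tilde\jmath$ is equivariantly isotopic to a lift of $j$ composed with one of the maps
\[
(z,w)\longmapsto\big(\pm z,\ \pm(z/|z|)^{-\varepsilon}w\big).
\]
Such a map takes $\K'$ to a knot of type $\mathbf n''$. Here $\mathbf n''$ is obtained from $\mathbf n'$ by replacing $(r_2,s_2)$ with $(r_2,s_2-\varepsilon r_2)$, and $\mathbf n''=\emptyset$ if $\ell=1$. So we may assume that $Q=j(Q'')$, where $Q''$ is an even ribbon arc whose core lifts to a knot of type $\mathbf n''$.

Since $\Gamma1=1$, relation (\ref{D2}) gives $E_\lambda(\mathbf n'')=\Gamma^{-\varepsilon}E_\lambda(\mathbf n')$ when $\ell>1$. When $\ell=1$ the same holds up to a unit, because $f_\lambda$ is an eigenvector of $\Gamma$. By the inductive hypothesis,
\[
g:=Z(Q''^{\,\lambda})\doteq\Gamma^{-\varepsilon}E_{\lambda'}(\mathbf n').
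\]
Lemma \ref{lemma:fusion} and Theorem \ref{theorem:operators} now give
\[
Z(Q^\lambda)=Z(L^g)=O_{L^g}1=\W_{\pm(r_1,s_1)}[\Gamma^\varepsilon g]\,1\doteq\W_{\pm(r_1,s_1)}\big[E_{\lambda'}(\mathbf n')\big]\,1 .
\]
By (\ref{D1}), the last expression is $E_{\lambda'}(\mathbf n)$ or $E_{\lambda'^*}(\mathbf n)$, according to the sign.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $\K$ be the iterated torus knot with Newton pairs $\mathbf n$, equipped with any standard inversion. For every $\lambda\in\Lambda$,
\[
J_\lambda(\K)\doteq JD_{\mathbf n}(\lambda).
\]
\end{theorem}
\begin{proof}
Choose an even ribbon arc $Q$ in $H$ that represents $\K$. By Lemma \ref{lemma:fusion}, $\ev{Q^\lambda}=Z(Q^\lambda)(0)$. By Proposition \ref{proposition:pattern}, this is a unit times $E_{\lambda'}(\mathbf n)(0)$. That value equals $E_\lambda(\mathbf n)(0)$ by (\ref{minusrho}).
\end{proof}

The same argument gives a cabling formula with an arbitrary companion.

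\begin{corollary}\label{corollary:cable}
Let $\fa$ be an even ribbon arc representing a strongly invertible knot. Let $\K_{\mathbf n}$ be the equivariant satellite with a pattern of type $\mathbf n$, formed using the framing determined by $\fa$. If $E_\lambda(\mathbf n)=\sum_\nu a_\nu f_\nu$, then
\[
J_\lambda(\K_{\mathbf n})\doteq\sum_\nu a_\nu\,\ev{\fa^\nu}.
\]
\end{corollary}
\begin{proof}
Write $\fa=j(\fc)$ with $j$ admissible. Apply Lemma \ref{lemma:fusion} with $G=\emptyset$, and then Proposition \ref{proposition:pattern}. Since $J_\lambda\doteq J_{\lambda^*}$, we may color the satellite by whichever of $\lambda,\lambda^*$ yields $E_\lambda(\mathbf n)$.
\end{proof}

\section{A Family of Examples: Spheres}\label{section:examples}

We list some of the parameters covered by Theorem \ref{theorem:main}, and then compute in rank one.

\subsection{Overview}
Write $t_\beta=\sq_\beta^{k_\beta}$. When there are two root lengths, the table gives $k_\beta$ first for the long roots and then for the short roots.

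\begin{center}
\begin{tabular}{l|c|c}
$\mathfrak g,\ \mathfrak g^\theta$ & $R$ & $k_\beta$\\ \hline
any split pair & type of $\mathfrak g$ & $1/2$\\
$\mathfrak g_1\oplus\mathfrak g_1,\ \mathfrak g_1$ & type of $\mathfrak g_1$ & $1$\\
$\mathfrak{sl}_{2n},\ \mathfrak{sp}_{2n}$ & $A_{n-1}$ & $2$\\
$E_6,\ F_4$ & $A_2$ & $4$\\
$\mathfrak{so}_{m+1},\ \mathfrak{so}_m$ & $A_1$ & $(m-1)/2$\\
$\mathfrak{so}_{m+2n},\ \mathfrak{so}_{m+n}\oplus\mathfrak{so}_n$ & $B_n$ & $1/2,\ m/2$\\
$E_7,\ E_6\oplus\mathbb C$ & $C_3$ & $1/2,\ 4$\\
$E_8,\ E_7\oplus A_1$ & $F_4$ & $1/2,\ 4$
\end{tabular}
\end{center}

\subsection{The Knots $T(2,2n+1)$}
Take the pair $\mathfrak{so}_{m+1},\mathfrak{so}_m$ with $m\ge2$, so that $t=\sq^{(m-1)/2}$. Let $\omega$ be the generator of $\Lambda$, and write $X=X_\omega$ and $f_l=f_{l\omega}$. Then $\Gamma f_l=\sq^{-l^2/4}t^{-l/2}f_l$. With $x=\sq^{l/2}t^{1/2}$, the Pieri rule reads
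\[
(X+X^{-1})f_l=\frac{t^{-1/2}-t^{1/2}x^2}{1-x^2}\,f_{l+1}+\frac{t^{1/2}-t^{-1/2}x^2}{1-x^2}\,f_{l-1}.
\]
By (\ref{D3}) and (\ref{D2}), the value of $\W_{2,1}[P_\omega]1$ at $l\omega$ is $\big(\Gamma^2P_\omega\Gamma^{-2}f_l\big)(0)$. The conjugation by $\Gamma^2$ multiplies the two terms of the Pieri rule by $\sq^{-1/2}x^{-2}$ and $\sq^{-1/2}x^{2}$. Adding the coefficients, we find
\[
\W_{2,1}[P_\omega]1\doteq X^2+X^{-2}+1-t=P_{2\omega}-\frac{\sq(1-t^2)}{1-\sq t}.
\]
Now apply $\Gamma^n$ and evaluate at $0$, where $P_{2\omega}$ takes the value $t^{-1}(1+t)(1-\sq t^2)/(1-\sq t)$. Dividing by $P_\omega(q^\rho)\doteq1+t$ gives
\[
J_\omega\big(T(2,2n+1)\big)\doteq\frac{1-\sq t^2-(\sq t)^{n+1}(1-t)}{1-\sq t}.
\]
For the trefoil this is $1+\sq t-\sq t^2$, the polynomial found in \cite{AS} and \cite{C2}. When $m=3$ we have $t=\sq$, and the formula is that of the Jones polynomial.

\section{Appendix: Commonly Used Notation}

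\noindent{\bf Section 2:} $C_\kappa$, $\kappa^*$, $k$, $\mathcal A$, $\doteq$, $\Gamma$, $\psi$, $c$, $R$, $m_\beta$, $\beta_i$, $\gamma_i$, $\B$, $\Lambda$, $\sq_\beta$, $t_\beta$, $\xi_\lambda$, $\phi_\lambda$, $f_\lambda$, $\Z$, $\Upsilon$, $\mathcal C$, $e$, $W_\nu$

\medskip\noindent{\bf Section 4:} $\iota$, $A$, $\mathbb S$, $\vartheta$, cut page, $\ev G$, even ribbon arc, $\fa^f$, flat chord, $J_\lambda$

\medskip\noindent{\bf Section 5:} $\W_{r,s}[f]$, $E_\lambda(\mathbf n)$, $JD_{\mathbf n}$, $H$, $H'$, $\fc$, $\fc'$, $D$, $D'$, $Z(Q)$, $O_L$, $O'_L$

\end{document}
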